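\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\gens}{gens}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Multi-Rees algebras of principal $L$-Borel ideals]{Equations and the Koszul property for multi-Rees algebras of principal $L$-Borel ideals}
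\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the defining equations of the multi-Rees algebra of an arbitrary collection of principal $L$-Borel ideals. Each ideal is a product of nested monomial primes, and minimal equations of degree $k\ge3$ occur exactly when these primes form an exposed cycle of length $k$. We give a numerical condition on the factorizations which is necessary for the Koszul property, and prove that it is sufficient on a class strictly containing the $\mathsf L$-free collections of DiPasquale and Jabbar Nezhad. We also characterize the posets for which every choice of Borel generators yields a Gr\"obner basis of quadrics. It follows that an $\mathsf L$-free ordering is not necessary for the Koszul property, and that a chordal bipartite incidence graph is not sufficient. Among these algebras, some are quadratic but not Koszul, and some are Koszul but have no Gr\"obner basis of quadrics.
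\end{abstract}

\maketitle

\section{Introduction}
Let $\calI=(I_1,\ldots,I_r)$ be monomial ideals of $R=\K[x_1,\ldots,x_n]$, each generated in one degree. Their multi-Rees algebra and multi-fiber ring are the toric rings
\[
R[\calI\bt]=R[I_1t_1,\ldots,I_rt_r],\qquad \K[\calI\bt]=\K[mt_i: m\in\gens(I_i),\ 1\le i\le r].
\]
We give all algebra generators degree one. For such a ring, a Gr\"obner basis of quadrics implies the Koszul property, which in turn implies that the defining ideal is generated by quadrics.

When the ideals are generated by variables, Ohsugi and Hibi~\cite{OH99} proved that these three properties of $\K[\calI\bt]$ are equivalent, and that they hold exactly when the incidence graph of ideals and variables is chordal bipartite. DiPasquale and Jabbar Nezhad~\cite{DJ21} obtained a Gr\"obner basis of quadrics for principal $L$-Borel ideals under the stronger hypothesis of an $\mathsf L$-free ordering. They left open whether this hypothesis is necessary for the Koszul property. Jabbar Nezhad~\cite{JN23} later settled the case of powers of ideals generated by variables, and asked for the equations of non-chordal collections of $L$-Borel ideals. Other Koszul multi-Rees algebras of strongly stable type appear in~\cite{KLS21,LS25}.

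We prove three results. Theorem~\ref{thm:equations} gives the defining equations for \emph{every} collection of principal $L$-Borel ideals, and decides when they are quadrics. Theorem~\ref{thm:GB} and Corollary~\ref{cor:posets} replace the $\mathsf L$-free hypothesis by the weakest possible hypothesis on the posets. Theorem~\ref{thm:Koszul} gives a necessary condition for the Koszul property, and shows that it is sufficient for what we call \emph{nearly balanced} collections. These include all $\mathsf L$-free collections. We do not prove sufficiency for arbitrary collections; see Question~\ref{q:general}.

We briefly describe the conditions. A principal $L$-Borel ideal is a product of monomial primes whose sets of variables form a chain, and the incidence graph records only the largest set in each chain. A chordless cycle among the smaller sets forces an equation of higher degree, unless one of the ideals involved has a larger prime inside the union of the cycle. The Koszul property asks for more. Roughly, if other ideals join $k$ variables of a prime $p$ of $I_h$ through variables outside $p$, then $I_h$ must have at least $k-1$ larger factors inside the region covered. So the Koszul property depends on the exponents of the Borel generators.

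Following Conca~\cite{C07}, we treat the prime factors of each ideal separately. Theorem~\ref{thm:GB} then comes from~\cite{OH99} by a case of Shibuta's transfer principle~\cite{S12}. Theorem~\ref{thm:Koszul} cannot be proved by a monomial order (Example~\ref{ex:noGB}). We use instead Herzog's formula for algebra retracts~\cite{H77} and an induction in the spirit of Koszul filtrations~\cite{CTV01}.

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:equations} and~\ref{sec:GB} treat equations and Gr\"obner bases. Section~\ref{sec:squarefree} contains the homological lemmas, and Section~\ref{sec:Koszul} the Koszul criterion. Section~\ref{sec:examples} separates the three properties above, and Section~\ref{sec:conclusion} lists open questions. We end the introduction with a small example.

\begin{example}\label{ex:intro}
Let $I_2=\langle x_1,x_3\rangle$ and $I_3=\langle x_2,x_3\rangle$. If $I_1$ is the principal Borel ideal of $x_2x_4$, the incidence graph is chordal bipartite, yet
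\[
T_{x_1x_4t_1}T_{x_3t_2}T_{x_2t_3}-T_{x_2x_4t_1}T_{x_1t_2}T_{x_3t_3}
\]
is a minimal equation. If $I_1$ is the principal Borel ideal of $x_2x_3$, there is no $\mathsf L$-free ordering, yet $R[\calI\bt]$ is Koszul (Example~\ref{ex:star}).
\end{example}

\section{Principal $L$-Borel ideals and toric maps}\label{sec:prelim}
Write $[j]=\{1,\ldots,j\}$, and $P_F=\langle x_j:j\in F\rangle$ for $F\subseteq[n]$. Let $L$ be the linear poset with support $U\subseteq[n]$. If $j_1,\ldots,j_d\in U$ and $m$ is a monomial in the variables outside $U$, the principal $L$-Borel ideal generated by $mx_{j_1}\cdots x_{j_d}$ is $mP_{U\cap[j_1]}\cdots P_{U\cap[j_d]}$; see~\cite{FMS13}. Monomial factors do not change the algebras we study, so we discard them and write
\[
I=P_{F_1}\cdots P_{F_d},\qquad F_1\subseteq\cdots\subseteq F_d=E,\qquad |F_1|\ge2 .
\]
Each $F_s$ is an initial segment of $E$, the set of \emph{essential variables} of $I$. We call the sets $F_s$ the \emph{primes} of $I$, and write $I/P_F$ for the product with one factor $P_F$ omitted. An empty product only adjoins a polynomial variable and may be ignored. A \emph{collection} is a finite list of such ideals, with repetitions allowed.

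We present $\K[\calI\bt]$ by $T_{mt_i}\mapsto mt_i$, and grade it by $\N^r$ using the exponents of $\bt$. With $\fm=P_{[n]}$, the algebra $R[\calI\bt]$ is the multi-fiber ring of $(\fm,\calI)$, where $x_j$ corresponds to $T_{x_jt_0}$.

Given $\beta\in\N^r$, take $\beta_i$ copies of each $I_i$. A \emph{slot} $f$ is one factor $P_{F_f}$ of one copy. A \emph{filling} $\phi$ assigns a value $\phi(f)\in F_f$ to every slot. It selects a generator of each copy, and so determines a monomial $\bT_\phi$ in the variables $T$ and a monomial of $\K[\calI\bt]$. Every monomial of degree $\beta$ arises in this way. We often use the following observation:
\begin{equation}\label{eq:swap}
\text{if $F_f\subseteq F_g$ and $\phi(g)\in F_f$, the values of $f$ and $g$ can be swapped.}
\end{equation}
By Hall's theorem, the monomials in $\K[\calI\bt]_\beta$ are the lattice points of a convex polytope.

Let $Y\subseteq\Omega\subseteq[n]$. Give the variables weight zero on $Y$, distinct positive weights on $\Omega\setminus Y$, and distinct negative weights outside $\Omega$. Up to a monomial factor, the generators of $I$ of least weight generate
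\[
I_{\Omega,Y}=\prod_{F_s\subseteq\Omega,\ |F_s\cap Y|\ge2}P_{F_s\cap Y},
\]
which is again a principal $L$-Borel ideal. The monomials of $\K[\calI\bt]$ having least weight in their $\N^r$-degree span a subalgebra, and the others span an ideal. Hence the multi-fiber ring of $\calI_{\Omega,Y}$ is a graded algebra retract of $\K[\calI\bt]$, as in~\cite{OHH00}. So is the ring of any subcollection. We call $I|_Y=I_{[n],Y}$ the \emph{trace} of $I$ on $Y$.

\section{Exposed cycles and defining equations}\label{sec:equations}

\begin{definition}
A \emph{cycle} of length $k\ge3$ in a family of sets consists of members $F_1,\ldots,F_k$ and distinct elements $a_1,\ldots,a_k$ with
\[
F_s\cap\{a_1,\ldots,a_k\}=\{a_s,a_{s+1}\}\qquad(\text{indices modulo }k).
\]
A family without cycles is \emph{totally balanced}; equivalently, its incidence graph is chordal bipartite.

Suppose that each $F_s$ is a prime of an ideal $I_{i_s}$ of $\calI$. The cycle is \emph{exposed} if each $F_s$ is the largest prime of $I_{i_s}$ contained in $F_1\cup\cdots\cup F_k$.
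\end{definition}

The sets in a cycle are pairwise incomparable, so the indices $i_s$ are distinct. A cycle is exposed as soon as each $F_s$ is the largest prime of $I_{i_s}$ inside some common set $\Omega$. The \emph{cycle binomials} of an exposed cycle are
\[
\prod_{s=1}^kT_{x_{a_s}u_st_{i_s}}-\prod_{s=1}^kT_{x_{a_{s+1}}u_st_{i_s}},\qquad u_s\in\gens(I_{i_s}/P_{F_s}).
\]
The \emph{exchange quadrics} are the binomials $T_{x_aut_i}T_{x_bvt_j}-T_{x_but_i}T_{x_avt_j}$ in which all four variables exist. For $R[\calI\bt]$ they include the relations of the symmetric algebra.

\begin{theorem}\label{thm:equations}
Let $\calI$ be any collection of principal $L$-Borel ideals. The defining ideals of $\K[\calI\bt]$ and $R[\calI\bt]$ are generated by the exchange quadrics and the cycle binomials of exposed cycles. For $k\ge3$, each of these ideals has a minimal generator of degree $k$ if and only if $\calI$ has an exposed cycle of length $k$. In particular, each is generated by quadrics if and only if $\calI$ has no exposed cycle.
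\end{theorem}

\begin{proof}
The set $[n]$ belongs to no cycle, so it suffices to treat multi-fiber rings. Let $J'$ be the ideal generated by the listed binomials.

Let $\phi$ be a filling, and let $f_1,\ldots,f_k$ be distinct slots with primes $F_s$ and values $a_s$. If $a_{s+1}\in F_s$ for all $s$, the \emph{rotation} along $f_1,\ldots,f_k$ gives $f_s$ the value $a_{s+1}$. Two fillings of the same monomial of $\K[\calI\bt]$ differ by a permutation of the slots, hence by a sequence of rotations. So we must show that a rotation does not change $\bT_\phi$ modulo $J'$. We induct on $k$, and for fixed $k$ downward on $\sum_s|F_s|$. A rotation with $k\le2$ changes nothing or applies an exchange quadric.

Let $k\ge3$. Suppose $a_s\in F_t$ for some $s\notin\{t,t+1\}$. Then our rotation is the rotation along $f_s,f_{s+1},\ldots,f_t$ followed by the rotation along $f_t,f_{t+1},\ldots,f_{s-1}$, and both are shorter. Otherwise the $F_s$ and $a_s$ form a cycle. If it is exposed, the rotation applies a cycle binomial.

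If it is not exposed, then after relabeling, the copy containing $f_k$ has a slot $g$ with $F_k\subsetneq F_g\subseteq F_1\cup\cdots\cup F_k$. Put $z=\phi(g)$. There are two cases.
\begin{itemize}
\item If $z\in F_k$, swap $g$ and $f_k$, rotate along $f_1,\ldots,f_{k-1},g$, and swap $g$ and $f_k$ again.
\item If $z\in F_s$ with $s<k$, rotate along $g,f_1,\ldots,f_s$, swap $g$ and $f_k$, and rotate along $g,f_s,\ldots,f_{k-1}$.
\end{itemize}
In both cases the result is the desired filling. Each rotation used is either shorter than $k$, or uses the slots $f_1,\ldots,f_{k-1},g$ and has a larger value of $\sum|F_s|$. This proves the first statement.

Conversely, take an exposed cycle, and use the weights of Section~\ref{sec:prelim} for $\Omega=\bigcup F_s$ and $Y=\{a_1,\ldots,a_k\}$. The generators of $I_{i_s}$ of least weight are $m_sx_{a_s}^{e_s-j}x_{a_{s+1}}^{j}$ for $0\le j\le e_s$, where $m_s$ is a monomial and $e_s\ge1$. A factorization of $\prod_s m_sx_{a_s}^{e_s}t_{i_s}$ must use these generators, with the same $j$ for every $s$. So this fiber has at least two elements, and they are pairwise coprime. The defining ideal therefore has a minimal generator of degree $t_{i_1}\cdots t_{i_k}$.
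\end{proof}

\section{Gr\"obner bases of quadrics}\label{sec:GB}
The next theorem does not require the primes of an ideal to be nested. It can be deduced from~\cite{OH99} and~\cite{S12}; we include a direct argument.

\begin{theorem}\label{thm:GB}
Let $I_1,\ldots,I_r$ be products of monomial primes. If the family of all their primes is totally balanced, then the defining ideals of $\K[\calI\bt]$ and $R[\calI\bt]$ have Gr\"obner bases of quadrics with squarefree lead terms.
\end{theorem}

\begin{proof}
Adjoining $\fm$ preserves the hypothesis, so we treat $\K[\calI\bt]$. Take one copy of each ideal. The graph joining each slot $f$ to the elements $b\in F_f$ is chordal bipartite. By~\cite{OH99}, its toric ideal in $\K[y_{f,b}]$ has a Gr\"obner basis of quadrics for some order $\prec$. These quadrics come from $4$-cycles, so their lead terms are squarefree.

The fillings of a generator $m$ of $I_i$ form a fiber of this toric ideal. Let $\psi(T_{mt_i})$ be the standard monomial in this fiber, which we also view as a tuple of values, and extend $\psi$ multiplicatively. Give $T_{mt_i}$ the weight $C-\sigma^2$, where $\sigma$ is the sum of its tuple and $C$ is large. Order monomials in the $T$'s first by comparing their images under $\psi$ with $\prec$, then by weight, and then by any monomial order.

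Let $U$ be a monomial not divisible by the lead term of any quadratic binomial in the defining ideal. If $\psi(U)$ were not standard, neither would be $\psi(TT')$ for some divisor $TT'$ of $U$. Divisors of standard monomials are standard, so the normal form of $\psi(TT')$ is the image of another quadratic monomial. That monomial is smaller than $TT'$, a contradiction. Thus $\psi(U)$ is standard.

Suppose two factors of $U$ belong to the same ideal and have incomparable tuples. Their componentwise minimum and maximum divide $\psi(U)$, so they are standard. They give a quadratic monomial with the same image under $\psi$ and smaller weight, again a contradiction. Hence the tuples for each ideal form a chain.

These two properties determine $U$ from its image in $\K[\calI\bt]$, so the quadrics form a Gr\"obner basis. Every square $T^2$ has both properties, so it is not a lead term.
\end{proof}

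An ordering of $\calI$ is \emph{$\mathsf L$-free}~\cite{DJ21} if, for $u<v$ and $a<c$, the conditions $a,c\in E_u$ and $c\in E_v$ imply $a\in E_v$. In that case the primes are totally balanced. Indeed, let $c$ be the largest element $a_s$ of a cycle, lying in primes of $I_u$ and $I_v$ with $u<v$. The other element $a_s$ in the first prime then lies in the second, which is impossible. So Theorem~\ref{thm:GB} covers all the collections in~\cite{DJ21}, with a different monomial order. No weaker hypothesis on the posets is possible.

\begin{corollary}\label{cor:posets}
Let $L_1,\ldots,L_r$ be linear posets with supports $U_1,\ldots,U_r$. The following are equivalent.
\begin{enumerate}
\item The family $\{U_i\cap[j]: i\in[r],\ j\in[n]\}$ is totally balanced.
\item For all principal $L_i$-Borel ideals $I_i$, the algebra $R[\calI\bt]$ is defined by a Gr\"obner basis of quadrics with squarefree lead terms.
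\item For all such ideals, $R[\calI\bt]$ is Koszul.
\item For all such ideals, $R[\calI\bt]$ is defined by quadrics.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:GB} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3)$\Rightarrow$(4) is standard. The sets in a cycle of initial segments come from distinct posets $L_{i_s}$. Taking $I_{i_s}=P_{F_s}$ makes the cycle exposed, so (4)$\Rightarrow$(1) by Theorem~\ref{thm:equations}.
\end{proof}

\section{The Koszul property in squarefree degrees}\label{sec:squarefree}
Let $A=\K[\calI\bt]$. For a finitely generated $\N^r$-graded $A$-module $N$, put
\[
\rho_A(N)=\sup\{|\beta|-i:\ \Tor^A_i(N,\K)_\beta\ne0,\ \beta\in\{0,1\}^r\}.
\]
By the bar complex, this number depends only on the components of $A$ and $N$ in squarefree degrees. We call $\calI$ \emph{good} if $\rho_A(\K)=0$. If $A$ is Koszul then $\calI$ is good. By the last paragraph of the proof of Theorem~\ref{thm:equations}, a good collection has no exposed cycle.

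For a further ideal $I$, let $M_\calI(I)\subseteq\K[x_1,\ldots,x_n,\bt]$ be the $A$-module generated by $\gens(I)$. Its generators have degree zero.

\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item If every collection of ideals taken from $\calI$, with repetitions allowed, is good, then $A$ is Koszul.
\item Let $\calI$ be good and $B$ a graded retract of $A$. Then $\rho_B(\K)=0$, and $\rho_A(N)=\rho_B(N)$ for every $B$-module $N$.
\item The collection $(I,\calI)$ is good if and only if $\calI$ is good and $\rho_A(M_\calI(I))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $\beta$, and let $A'$ be the ring of the collection with $\beta_j$ numbered copies of each $I_j$. In degree $(1,\ldots,1)$, the normalized bar complex of $A'$ is a direct sum over the ordered partitions of the set of copies. Consider the partitions in which, for each $j$, the copies of $I_j$ occupy weakly increasing blocks. They span a subcomplex isomorphic to the bar complex of $A$ in degree $\beta$. Forgetting the numbering is a chain map which retracts onto this subcomplex. So $\Tor^A_i(\K,\K)_\beta$ is a summand of $\Tor^{A'}_i(\K,\K)_{(1,\ldots,1)}$.

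(2) Write $\Pi^A_N(z,\bt)$ for the multigraded Poincar\'e series. Herzog's formula~\cite{H77} states that $\Pi^A_N=\Pi^B_N\,\Pi^A_B$. Indeed, the tensor product over $B$ of the minimal $B$-free resolution of $N$ and the minimal $A$-free resolution of $B$ is a minimal $A$-free resolution of $N$. Taking $N=\K$ gives $\rho_B(\K)=\rho_A(B)=0$, and the rest follows.

(3) Let $\hat A$ be the ring of $(I,\calI)$. The kernel of the retraction $\hat A\to A$ starts in $t_0$-degree one, where it equals $t_0M_\calI(I)$. Herzog's formula gives
\begin{equation}\label{eq:Poincare}
\Pi^{\hat A}_\K\equiv\Pi^A_\K\,\bigl(1+zt_0\Pi^A_{M_\calI(I)}\bigr)\pmod{t_0^2},
\end{equation}
which proves the claim.
\end{proof}

We now give two ways to simplify a collection.

\begin{lemma}\label{lem:least}
Let $F$ be a prime of $I$ with $a\in F$. Suppose that every prime of $(I,\calI)$ containing $a$ contains $F$. If $(I/P_F,\calI)$ and the trace of $(I,\calI)$ on $[n]\setminus\{a\}$ are good, then $(I,\calI)$ is good.
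\end{lemma}

\begin{proof}
The collection $\calI$ is good by Lemma~\ref{lem:formal}(3). By~\eqref{eq:swap}, every monomial of $M_\calI(I)$ divisible by $x_a$ lies in $x_aM_\calI(I/P_F)$. The quotient by this submodule is the module of the trace of $I$ over the ring of the trace of $\calI$, which is a retract of $A$. By Lemma~\ref{lem:formal}, the submodule and the quotient both have $\rho_A=0$. Hence so does $M_\calI(I)$.
\end{proof}

\begin{lemma}\label{lem:segment}
Let $I_0=\langle x_a,x_c\rangle^e$ with $a\ne c$ and $e\ge1$. Suppose that $\calI$ is good and that $(I_0,\calI)$ has no exposed cycle. Let $I_1,\ldots,I_\ell$ be the ideals of $\calI$ having a prime that contains $\{a,c\}$, and let $F_j$ be the smallest such prime of $I_j$. Assume $F_1\subseteq\cdots\subseteq F_\ell$.

Let $\calI_j$ be obtained from $\calI$ by removing $I_1,\ldots,I_{j-1}$ and replacing $I_j$ with $I_j/P_{F_j}$. If every $\calI_j$ is good, then $(I_0,\calI)$ is good. If $\ell=1$, the converse holds.
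\end{lemma}

\begin{proof}
Let $\fa\subseteq A$ be the ideal spanned by the monomials $\lambda$ with $\lambda x_c/x_a\in A$. There is an exact sequence
\[
0\to\fa^{\oplus e}\to A^{e+1}\to M_\calI(I_0)\to0 .
\]
Here the basis vector $\epsilon_s$, $0\le s\le e$, maps to $x_a^{e-s}x_c^s$, and $\lambda$ in the $s$-th copy of $\fa$ maps to $\lambda\epsilon_s-(\lambda x_c/x_a)\epsilon_{s-1}$. Exactness holds because, by convexity, the indices $s$ with $\nu/(x_a^{e-s}x_c^s)\in A$ form an interval for each monomial $\nu$. Thus $\Tor_{i+1}^A(M_\calI(I_0),\K)\cong\Tor_i^A(\fa,\K)^{\oplus e}$. So $(I_0,\calI)$ is good if and only if $\rho_A(\fa)\le1$.

By Theorem~\ref{thm:equations}, the ring of $(I_0,\calI)$ is defined by quadrics. Hence $\fa$ is generated in degree one, by~\eqref{eq:Poincare}. Suppose $m$ and $mx_c/x_a$ are both generators of $I_j$. Then $j\le\ell$, and $F_j$ is the smallest prime of $I_j$ containing $a$ or the smallest containing $c$. Applying~\eqref{eq:swap} to a filling of $m$ or of $mx_c/x_a$, respectively, gives $m/x_a\in\gens(I_j/P_{F_j})$. Therefore $\fa=\fa_1+\cdots+\fa_\ell$, where $\fa_j$ is generated by $x_at_j\gens(I_j/P_{F_j})$.

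If $i<j$, a monomial of $\fa_j$ divisible by $t_i$ lies in $\fa_i$, again by~\eqref{eq:swap}. So in squarefree degrees,
\[
(\fa_1+\cdots+\fa_j)/(\fa_1+\cdots+\fa_{j-1})\quad\text{agrees with}\quad x_at_jM_{\calI'}(I_j/P_{F_j}),
\]
where $\calI'$ is $\calI$ without $I_1,\ldots,I_j$. By Lemma~\ref{lem:formal}, this module has $\rho_A\le1$ if and only if $\calI_j$ is good. Both statements follow.
\end{proof}

\section{Koszul multi-Rees algebras}\label{sec:Koszul}

\begin{definition}\label{def:spider}
Let $p$ be a prime of $I_h$. A \emph{spider} on $(I_h,p)$ consists of primes $F_1,\ldots,F_m$ of distinct other ideals of the collection, called its \emph{members}, and a set $X\subseteq p$ of $k\ge2$ \emph{feet}. With $\Omega=p\cup F_1\cup\cdots\cup F_m$, we require the following.
\begin{enumerate}
\item[(S1)] The sets $F_s\setminus p$ are nonempty, and their intersection graph is connected.
\item[(S2)] Each foot lies in exactly one member, and no member contains two feet.
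\item[(S3)] Each member is the largest prime of its ideal contained in $\Omega$.
\end{enumerate}
The \emph{weight} of the spider is the number of factors $P_F$ of $I_h$, counted with multiplicity, with $p\subsetneq F\subseteq\Omega$. The spider is \emph{deficient} if its weight is less than $k-1$.
\end{definition}

An exposed cycle is a deficient spider with two feet, and any of its sets may be taken as $p$.

\begin{definition}
A collection is \emph{nearly balanced} if the variables can be listed as $a_1,\ldots,a_n$, in an order unrelated to the Borel order, so that the following holds for each $s$. Take traces on $\{a_s,\ldots,a_n\}$. Then for some $c$, after discarding the traces that are powers of $\langle x_{a_s},x_c\rangle$, the primes containing $a_s$ form a chain.
\end{definition}

This property is preserved by omitting factors, by omitting or repeating ideals, by adjoining $\fm$, and by taking the trace on $\{a_2,\ldots,a_n\}$.

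\begin{theorem}\label{thm:Koszul}
Let $\calI$ be a collection of principal $L$-Borel ideals.
\begin{enumerate}
\item If $R[\calI\bt]$ or $\K[\calI\bt]$ is Koszul, then $\calI$ has no deficient spider.
\item If $\calI$ is nearly balanced and has no deficient spider, then $R[\calI\bt]$ and $\K[\calI\bt]$ are Koszul.
\end{enumerate}
\end{theorem}

A \emph{route} of a spider is a shortest sequence $v_0,\ldots,v_l$ from one given foot to another, such that $v_1,\ldots,v_{l-1}\notin p$ and consecutive terms lie in a common member. Routes exist and have $l\ge2$. No member contains two non-consecutive terms of a route.

\begin{lemma}\label{lem:routes}
\begin{enumerate}
\item Suppose $\calI$ has no exposed cycle. Then every route of a spider lies in the largest prime $q$ of $I_h$ contained in $\Omega$. In particular the weight is positive.
\item In a deficient spider with the fewest members, each member contains two consecutive terms of a route, and $p,F_1,\ldots,F_m$ are pairwise incomparable.
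\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise some segment of a route has its ends in $q$ and a nonempty interior outside $q$. The members along this segment form a cycle with $q$, and it is exposed by (S3).

(2) Dropping members preserves (S3) and does not increase the weight. Conditions (S1) and (S2) survive if we keep only the members along routes from one fixed foot to the others. They also survive if we drop a member contained in another, since it has no foot. Finally, $F_s\not\subseteq p$ by (S1) and $p\not\subseteq F_s$ by (S2).
\end{proof}

\begin{proposition}\label{prop:necessary}
A good collection has no deficient spider.
\end{proposition}

\begin{proof}
Among all good collections, choose a deficient spider with $m$ minimal, and discard the ideals not involved in it. Choose $W\subseteq\Omega\setminus p$ minimal such that the incidence graph $\Gamma$ between the members and $W$ is connected.

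Every element of $W$ is a cut vertex of $\Gamma$. So is every member without a foot, since otherwise it could be dropped. An end block of $\Gamma$ contains only one cut vertex, hence only one element of $W$, and so it is a single edge. We obtain a member, say $F_1$, which has a foot $a$ and satisfies $F_1\cap W=\{c\}$.

Replace $\calI$ by $\calI_{\Omega,X\cup W}$, which is good by Lemma~\ref{lem:formal}(2). The traces of the members form a spider with $p=X$, with the same feet and no larger weight. Now the ideal of $F_1$ is a power of $\langle x_a,x_c\rangle$, and $I_h$ is the only other ideal with a prime containing $a$.

Every route from $a$ passes through $c$. By Lemma~\ref{lem:routes}(1), some prime of $I_h$ contains $c$. The smallest such prime $F$ contains $X$ properly and counts toward the weight, so $k\ge3$. By the converse in Lemma~\ref{lem:segment}, we get a good collection by removing the ideal of $F_1$ and replacing $I_h$ with $I_h/P_F$. There the remaining members form a spider with $k-1$ feet and with weight smaller by one. It is deficient, which contradicts the choice of $m$.
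\end{proof}

\begin{proposition}\label{prop:closure}
Suppose a collection has no deficient spider. Then neither do
\begin{enumerate}
\item its trace on $[n]\setminus\{a\}$, for any $a$;
\item the collection $(I/P_F,\calI)$, in the situation of Lemma~\ref{lem:least};
\item the collections $\calI_j$, in the situation of Lemma~\ref{lem:segment}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take a deficient spider of the trace, with union $\Omega$. Lift each of $p,F_1,\ldots,F_m$ to a prime of its ideal, and let $\Omega'$ be the union of the lifts. It equals $\Omega$ or $\Omega\cup\{a\}$. Replace each lift by the largest prime of its ideal that has the same trace and lies in $\Omega'$. The result is a spider with the same feet and no larger weight, a contradiction.

In (2) and (3), some ideals are removed and one ideal loses a factor $P_F$. A deficient spider of the new collection remains one in the original collection, unless it involves a prime $\pi$ of the changed ideal, as $p$ or as a member, with
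\begin{equation}\label{eq:pi}
\pi\subsetneq F\subseteq\Omega .
\end{equation}

(2) Take a deficient spider with the fewest members. By~\eqref{eq:pi} we have $a\in\Omega$. So one of $p,F_1,\ldots,F_m$ contains $a$, hence contains $F$, and hence properly contains $\pi$. This contradicts Lemma~\ref{lem:routes}(2).

(3) Here $F$ is the smallest prime of $I_j$ containing $\{a,c\}$, and every prime of $\calI_j$ containing $\{a,c\}$ contains $F$. First suppose that $\pi=p$. Then $p$ does not contain both $a$ and $c$. Nor does any member, since it would contain all the feet.

If $a$ and $c$ both lie in members, take a shortest sequence from $a$ to $c$ whose consecutive terms lie in a common member. These members form a cycle with the prime $\{a,c\}$ of $I_0$. By (S3) it is exposed in the original collection, which is impossible.

So one of $a,c$ lies in no member, and therefore lies in $p$. The other lies outside $p$, and therefore lies in a member. Add $\{a,c\}$ as a member, with the first element as its foot, and restore the factor $P_F$. The number of feet and the weight both increase by one. We get a deficient spider of the original collection, a contradiction.

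It follows that $\calI_j$ has no exposed cycle, because in such a cycle we may take $p=\pi$. Now take a deficient spider of $\calI_j$ with the fewest members; by the above, $\pi$ is a member. By Lemma~\ref{lem:routes}, $\pi$ contains an element $v\notin p$ that belongs to a prime of $I_h$. The primes of each ideal are initial segments of one set. So $v$ exceeds every element of $p$, and every element of $F\setminus\pi$ exceeds $v$. Thus $F\cap p=\pi\cap p$. Replacing the member $\pi$ by $F$ gives a deficient spider of the original collection, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Koszul}]
Either hypothesis in (1) makes $\calI$ good, so (1) follows from Proposition~\ref{prop:necessary}.

For (2), we show that a nearly balanced collection without deficient spiders is good. We induct on $n$ plus the total number of prime factors. Let $a=a_1$, and let $c$ be as in the definition of nearly balanced.

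Suppose some ideal $I_0$ is a positive power of $\langle x_a,x_c\rangle$. The primes containing $\{a,c\}$ form a chain, and there is no exposed cycle. The remaining ideals form a good collection by induction, and so do the collections $\calI_j$, by Proposition~\ref{prop:closure}(3) and induction. Lemma~\ref{lem:segment} applies.

Otherwise the primes containing $a$ form a chain. If there are none, we delete $a$. If there are some, we apply Lemma~\ref{lem:least} to the smallest. Its hypotheses hold by Proposition~\ref{prop:closure}(1),(2) and induction. This completes the induction.

Finally, adjoining $\fm$ and repeating ideals creates no deficient spider. Indeed, $[n]$ can be neither a member nor the set $p$. A copy of $I_h$ cannot supply a member, since by (S3) that member would contain $p$. Two copies of another ideal would supply equal members, which Lemma~\ref{lem:routes}(2) excludes from a smallest deficient spider. Lemma~\ref{lem:formal}(1) now shows that both algebras are Koszul.
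\end{proof}

A totally balanced family has an element such that the sets containing it form a chain; this follows from the ordering theorem of~\cite{HKS85}. Traces of a totally balanced family are totally balanced. So a collection with totally balanced primes is nearly balanced. It also has no spider, since the members along a route form a cycle with $p$. Thus Theorem~\ref{thm:Koszul} contains the Koszul statement of~\cite{DJ21}. It also decides the following case completely.

\begin{corollary}\label{cor:thin}
Suppose that any two of the sets of essential variables $E_1,\ldots,E_r$ are equal or share at most two elements. Then $R[\calI\bt]$ is Koszul if and only if $\K[\calI\bt]$ is Koszul, if and only if $\calI$ has no deficient spider.
\end{corollary}

\begin{proof}
If $\calI$ has no deficient spider, the $E_i$ are totally balanced, since a cycle among them is exposed. It suffices to deduce that $\calI$ is nearly balanced. Given a nonempty $V\subseteq[n]$, choose $a\in V$ such that the sets $E_i\cap V$ containing $a$ form a chain. Those of size two all equal one pair $\{a,c\}$. Those of larger size all come from a single set $E_i$, whose initial segments are nested. So $a$ can be listed first among the elements of $V$.
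\end{proof}

\section{Separating the three properties}\label{sec:examples}
Toric rings that are quadratic but not Koszul, or Koszul without a Gr\"obner basis of quadrics, are known~\cite{OH99b}. We show that both occur for principal $L$-Borel ideals.

Let $p_1,\ldots,p_r\subseteq[n-1]$ be totally balanced, and put
\begin{equation}\label{eq:cone}
I_i=P_{p_i}^{M_i}P_{p_i\cup\{n\}}^{N_i},\qquad M_i\ge0,\quad N_i\ge1 .
\end{equation}
Every cycle of this collection has $n$ among its elements $a_s$. If the cycle were exposed, all of its sets would contain $n$, which is impossible. So there is no exposed cycle, and $R[\calI\bt]$ is defined by quadrics. By Lemma~\ref{lem:routes}(1), every spider is on some $(I_i,p_i)$ and has weight $N_i$. It has at most $|p_i|$ feet.

\begin{example}\label{ex:star}
For $k\ge2$ and $N\ge1$, let $I_0$ be the principal Borel ideal of $x_kx_{k+1}^N$, and let $I_j=\langle x_j,x_{k+1}\rangle$ for $1\le j\le k$. This collection has the form~\eqref{eq:cone}, so it is defined by quadrics. The primes of $I_1,\ldots,I_k$ form a spider on $(I_0,[k])$ with $k$ feet. By Corollary~\ref{cor:thin},
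\[
R[\calI\bt]\ \text{is Koszul}\iff N\ge k-1 .
\]
The primes $[k]$, $\{1,k+1\}$, $\{2,k+1\}$ form a cycle, so there is never an $\mathsf L$-free ordering. The case $k=2$, $N=1$ appears in Example~\ref{ex:intro}. For $k=3$, $N=1$, the algebra is quadratic but not Koszul.
\end{example}

\begin{example}\label{ex:noGB}
In $\K[a_1,a_2,a_3,b_1,b_2,b_3,c]$, with $c$ the last variable, take the seven ideals
\[
I_0=\langle a_1,a_2,a_3\rangle\langle a_1,a_2,a_3,c\rangle^2,\qquad I_j=\langle a_j,b_j\rangle\langle a_j,b_j,c\rangle,\qquad I'_j=\langle b_j,c\rangle,
\]
where $j=1,2,3$. They have the form~\eqref{eq:cone}, with $N_i\ge|p_i|-1$ throughout. By Corollary~\ref{cor:thin}, $R[\calI\bt]$ and $\K[\calI\bt]$ are Koszul. We claim that no monomial order gives either defining ideal a Gr\"obner basis of quadrics.

Suppose one does. Direct each quadratic move from the larger monomial to the smaller. Then each fiber graph has a unique sink~\cite[Section~2]{DJ21}. So if a fiber graph is a path, none of its vertices has two outgoing edges.

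Fix $j$, write $a=a_j$ and $b=b_j$, and let $v\in\gens(I_0)$. In the degree of $(I_j,I_j',I_0)$, the fiber graph containing $(ab,c,v)$ is the path
\[
(a^2,\,b,\,vc/a)\ \text{---}\ (ac,\,b,\,v)\ \text{---}\ (ab,\,c,\,v)\ \text{---}\ (bc,\,c,\,va/c),
\]
where an end is omitted if its last entry is not a generator of $I_0$. The direction of the middle edge does not depend on $v$. So for each $j$, one of the following holds for all $u,u'\in\gens(I_0)$ with $u'=ua_j/c$, in the degree of $(I_j,I_0)$:
\begin{enumerate}
\item[(i)] the middle edge points left, and $(b_jc,u')\to(a_jb_j,u)$;
\item[(ii)] the middle edge points right, and $(a_j^2,u)\to(a_jc,u')$.
\end{enumerate}
Two indices $i\ne j$ fall in the same case. In the degree of $(I_i,I_j,I_0)$, we then find the fiber graph
\[
(a_ib_i,\,b_jc,\,a_jc^2)\leftarrow(b_ic,\,b_jc,\,a_ia_jc)\rightarrow(b_ic,\,a_jb_j,\,a_ic^2)
\]
in case (i), and the fiber graph
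\[
(a_ic,\,a_j^2,\,a_i^3)\leftarrow(a_i^2,\,a_j^2,\,a_i^2c)\rightarrow(a_i^2,\,a_jc,\,a_i^2a_j)
\]
in case (ii). Each has two sinks, a contradiction.
\end{example}

\section{Concluding remarks and questions}\label{sec:conclusion}

\begin{remark}
Let $\calI$ be nearly balanced and without exposed cycles. Every spider has positive weight and at most $n-1$ feet, and taking $e$-th powers multiplies weights by $e$. So $R[I_1^et_1,\ldots,I_r^et_r]$ is Koszul for all $e\ge\max(1,n-2)$. Example~\ref{ex:star} with $N=1$ shows that this bound is sharp.
\end{remark}

\begin{question}\label{q:general}
Is every collection of principal $L$-Borel ideals without deficient spiders Koszul?
\end{question}

We expect a positive answer. Our induction stops when neither Lemma~\ref{lem:least} nor Lemma~\ref{lem:segment} applies. This happens, for instance, for $P_{\{1,2,3\}}P_{\{1,2,3,4\}}$, $P_{\{1,2,4\}}$, $P_{\{2,3,4\}}$, which has no deficient spider but is not nearly balanced.

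\begin{question}
Which individual collections have a Gr\"obner basis of quadrics? By Example~\ref{ex:noGB}, the answer differs from the Koszul criterion even under the hypothesis of Corollary~\ref{cor:thin}.
\end{question}

\end{document}
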